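\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\concat}{{}^\smallfrown}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\DPB}{\mathsf{CD}\text{-}\mathsf{PB}}
\newcommand{\LwCA}{\mathsf{L}_{\omega_1,\omega}\text{-}\mathsf{CA}}
\newcommand{\HYP}{\mathit{HYP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{The determined property of Baire without decorated trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principle $\DPB$ asserts the property of Baire for completely
determined Borel sets. Astor, Dzhafarov, Montalb\'an, Solomon and
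Westrick proved that it does not imply $\ATR$, and that its
$\omega$-models are closed under hyperarithmetic reduction and contain
$\Delta^1_1$-generics relative to each of their members. We give short
proofs of these results. For the separation, we replace a nonstandard
Borel code by a true one on a comeager set. For the generics, we
replace the method of decorating trees by a game which compares two
trees. The second argument shows that an $\omega$-model of $\DPB$ meets
every comeager set that is $\Sigma^1_1$ in one of its members.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics measures a theorem by the axioms needed to prove it
over the base theory $\RCA$; see \cite{sosa}. For theorems about Borel
sets, the measurement is sensitive to the coding. Membership in a coded
Borel set is witnessed by an evaluation map, and merely asserting that
every Borel code has an evaluation map at some point already gives
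$\ATR$ \cite{DFSW}. To get past this, Astor, Dzhafarov, Montalb\'an,
Solomon and Westrick \cite{ADMSW} restricted attention to
\emph{completely determined} codes, for which evaluation maps exist at
all points by hypothesis. They studied the principle
\[
\DPB:\quad\text{each completely determined Borel code has a Baire
approximation.}
\]
It follows from $\ATR$, and it implies $\LwCA$, a statement of
hyperarithmetic analysis. The main results of \cite{ADMSW} are the
following three theorems. The first two show that neither implication
reverses.

\begin{theorem}[\cite{ADMSW}]\label{thm:atr}
Some $\omega$-model satisfies $\DPB$ but not $\ATR$.
\end{theorem}

\begin{theorem}[\cite{ADMSW}]\label{thm:hyp}
The $\omega$-model $\HYP$ satisfies $\LwCA$ but not $\DPB$.
\end{theorem}

\begin{theorem}[\cite{ADMSW}]\label{thm:gen}
Every $\omega$-model $M$ of $\DPB$ is closed under hyperarithmetic
reduction and contains a $\Delta^1_1(Z)$-generic for each $Z\in M$.
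\end{theorem}

Our purpose is to give simpler proofs of all three, using only standard
facts about hyperarithmetic sets and Cohen generics. The difficulty in
each case comes from codes which are ill-founded but have no path in
the model.

The proof of Theorem \ref{thm:atr} in \cite{ADMSW} builds a Baire
approximation at every node of such a code by polling generics. It then
shows, by transfinite induction inside the model, that mutually generic
reals give the same answers and that these answers cohere. We keep
essentially the same model, and the idea of evaluating the code at the
reals $p\concat G$ for a generic $G$. However, we never look at the
structure of the code. The evaluation maps at these reals are given by
a true Borel function of $G$. That function produces evaluation maps on
a comeager set, so the ordinary property of Baire finishes the proof.

Theorems \ref{thm:hyp} and \ref{thm:gen} are proved in \cite{ADMSW} by
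\emph{decorating} trees. One starts with a code for a universal set at
a pseudo-ordinal level, and recursively attaches further codes
throughout it to make it completely determined. Westrick \cite{Westrick}
carried this method over to measure. Towsner, Weisshaar and Westrick
\cite{TWW} streamlined it and used it to characterize the completely
determined Borel sets of $\HYP$. We use no decorations,
pseudo-ordinals or Baire decompositions, and we do not treat
$\beta$-models separately. Instead we prove the following directly.

\begin{theorem}\label{thm:meet}
If $M$ is an $\omega$-model of $\DPB$ and $Z\in M$, then $M$ meets every
comeager $\Sigma^1_1(Z)$ subset of $2^\omega$. In particular, $M$
contains a $\Sigma^1_1(Z)$-generic.
\end{theorem}

The last statement answers a question from the final section of
\cite{ADMSW}. The idea of the proof is as follows. If $M$ misses a
comeager set which is the projection of a tree $S$, then the section
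$S^X$ is truly well-founded for every $X\in M$. For a node $r$ of $S$,
the statement ``$S^X$ is at least as tall as $S$ above $r$'' then has a
completely determined code. In $M$, this code is empty if $r$ is on a
path through $S$, and comeager otherwise. So $\DPB$ can find a path
through $S$. The code is the tree of the classical game for comparing
ranks, familiar from stage comparison arguments \cite{MoschovakisEIAS}.
Its form also recalls the constructive proof of Lusin's separation
theorem \cite{MoschovakisDST}.

Section \ref{sec:prelim} collects the classical background. Section
\ref{sec:cd} extracts a comprehension principle from $\DPB$ and deduces
closure under hyperarithmetic reduction. Section \ref{sec:atr} proves
Theorem \ref{thm:atr}. Section \ref{sec:gen}, which is independent of
Section \ref{sec:atr}, proves the other three theorems. Section
\ref{sec:questions} has some remarks and a question. We do not revisit
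the application to the dual Ramsey theorem given in \cite{ADMSW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Borel codes}

The letters $p,q$ range over $2^{<\omega}$, and $\sigma,\tau$ over
$\omega^{<\omega}$. The empty string is $\lambda$, and $[p]$ is the set
of reals extending $p$. For a tree $T$, put
$T_\sigma=\{\tau:\sigma\concat\tau\in T\}$. Paths are always infinite.
We identify an $\omega$-model of $\RCA$ with its second-order part, a
Turing ideal.

A set $U\subseteq 2^{<\omega}$ also stands for the open set
$\bigcup_{p\in U}[p]$. Put $U^\perp=\{p:[p]\cap U=\emptyset\}$. Then
$U$ and $U^\perp$ are disjoint open sets with dense union. We use the
Baire category theorem in its effective form: a sequence of open sets,
each dense in $[p]$, computes a point of $[p]$ lying in all of them.

A \emph{labeled tree} is a nonempty tree $T\subseteq\omega^{<\omega}$
together with a label $\cup$ or $\cap$ at each interior node and a
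canonical index of a clopen subset of $2^\omega$ at each leaf. An
\emph{evaluation map} for $X\in2^\omega$ in $T$ is a function
$f:T\to\{0,1\}$ such that
\begin{itemize}
\item at a leaf, $f$ is $1$ exactly when $X$ belongs to the label;
\item at a $\cup$ node, $f$ is the maximum of its values at the children;
\item at a $\cap$ node, $f$ is the minimum of its values at the children.
\end{itemize}
We call $f(\lambda)$ the \emph{value} of $f$. Being an evaluation map is
arithmetic in $f$, $X$ and $T$, so it is absolute for $\omega$-models.

A labeled tree with no path is a \emph{true Borel code}. In that case
each $X$ has exactly one evaluation map, and $|T|$ is the set of $X$ for
which the value is $1$.

\subsection{Hyperarithmetic sets}

Let $\HYP(Z)$ be the collection of reals which are $\Delta^1_1(Z)$, and
let $\HYP=\HYP(\emptyset)$. We use the following textbook facts; see
\cite{sacks}, \cite{MoschovakisDST} and \cite[Chapters V and VIII]{sosa}.
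\begin{enumerate}[(H1)]
\item If a condition arithmetic in $Z$ has exactly one solution, then
that solution is in $\HYP(Z)$.
\item (Suslin--Kleene) A sequence of subsets of $2^\omega$ is uniformly
$\Delta^1_1(Z)$ if and only if it has a $Z$-computable sequence of true
Borel codes.
\item (Kreisel) $\HYP(Z)$ satisfies $\Sigma^1_1$ choice. In particular,
let $\theta$ be arithmetic with parameters in $\HYP(Z)$. If for each $n$
some $Y\in\HYP(Z)$ satisfies $\theta(n,Y)$, then $\HYP(Z)$ contains a
sequence $(Y_n)$ with $\theta(n,Y_n)$ for all $n$.
\item (Kleene) If $P(X,Y)$ is $\Sigma^1_1(Z)$, then so is
$(\forall Y\in\HYP(Z))\,P(X,Y)$.
\item $\HYP$ satisfies $\ACA$ but not $\ATR$.
\end{enumerate}

\subsection{Category and genericity}

The results of this subsection are folklore. The first is the effective
property of Baire, with its usual proof.

\begin{proposition}\label{prop:bp}
If $A\subseteq 2^\omega$ is $\Delta^1_1(Z)$, then $\HYP(Z)$ contains an
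open set $U$ and a sequence of dense open sets $(D_k)$ such that $A$ and
$U$ agree on $\bigcap_k D_k$.
\end{proposition}

\begin{proof}
Let $T$ be a $Z$-computable true Borel code for $A$. Define $U_\sigma$
by recursion on $T$. At a leaf, $U_\sigma$ consists of the $p$ with
$[p]$ contained in the label. At a $\cup$ node,
$U_\sigma=\bigcup_n U_{\sigma\concat n}$. At a $\cap$ node, $U_\sigma$
consists of the $p$ such that every $U_{\sigma\concat n}$ is dense in
$[p]$. This family is in $\HYP(Z)$ by (H1). Let $(D_k)$ list the sets
$U_\sigma\cup U_\sigma^\perp$ for all $\sigma\in T$, and the sets
$U_\sigma\cup\bigcup_n U_{\sigma\concat n}^\perp$ for $\cap$ nodes
$\sigma$. The latter are dense, because a string not in $U_\sigma$ has
an extension in some $U_{\sigma\concat n}^\perp$.

Fix $X\in\bigcap_kD_k$. At a $\cap$ node, if $X\in U_\sigma$ then $X$ is
in no $U_{\sigma\concat n}^\perp$, so it is in every
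$U_{\sigma\concat n}$. If $X\notin U_\sigma$, then $X$ is in some
$U_{\sigma\concat n}^\perp$, so it is not in that $U_{\sigma\concat n}$.
Thus $\{\sigma:X\in U_\sigma\}$ obeys the rule for an evaluation map at
$\cap$ nodes, and it plainly does so at the other nodes. Take
$U=U_\lambda$.
\end{proof}

A real is \emph{$\Gamma$-generic} if it lies in $U\cup U^\perp$ for
every set of strings $U$ in the class $\Gamma$. For countable $\Gamma$,
the $\Gamma$-generics form a comeager set. A real $G$ is
$\Delta^1_1(Z)$-generic exactly when it lies in every dense open set
belonging to $\HYP(Z)$. In that case each $p\concat G$ is
$\Delta^1_1(Z)$-generic as well.

\begin{corollary}\label{cor:bp}
Let $A\subseteq 2^\omega$ be $\Delta^1_1(Z)$.
\begin{enumerate}
\item If $A$ contains a $\Delta^1_1(Z)$-generic, then $A$ has a member
in $\HYP(Z)$.
\item If the $\Delta^1_1(Z)$-generic members of $A$ are dense in
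$2^\omega$, then $\HYP(Z)$ contains a sequence of dense open sets whose
intersection is contained in $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $U$ and $(D_k)$ from Proposition \ref{prop:bp}. A generic member of
$A$ lies in every $D_k$, and hence in $U$. In (1), $U$ is therefore
nonempty, and the Baire category theorem gives a point of
$U\cap\bigcap_kD_k$ in $\HYP(Z)$. In (2), $U$ is dense, and we add it to
the $D_k$.
\end{proof}

We will quote one theorem about generics, which is also used in
\cite{ADMSW}. Greenberg and Monin \cite{GM} showed that $G$ is
$\Sigma^1_1(Z)$-generic if and only if $G$ is $\Delta^1_1(Z)$-generic
and $\omega_1^{Z\oplus G}=\omega_1^Z$.

\begin{proposition}\label{prop:names}
Let $G$ be $\Sigma^1_1(Z)$-generic and let $Y\in\HYP(Z\oplus G)$. Then
$Y=F(G)$ for some total function $F:2^\omega\to2^\omega$ with
$\Delta^1_1(Z)$ graph. Moreover, $F(X)\in\HYP(Z\oplus X)$ for every $X$.
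\end{proposition}

\begin{proof}
The real $Y$ is computable from the $\alpha$th jump of $Z\oplus G$ for
some $\alpha<\omega_1^{Z\oplus G}=\omega_1^Z$. So there are a
$Z$-computable well-order $L$ and a Turing functional $\Phi$ with
$Y=\Phi(J(G))$, where $J(X)$ is the jump hierarchy along $L$ starting
from $Z\oplus X$. Let $F(X)=\Phi(J(X))$ if this is an element of
$2^\omega$, and $F(X)=0^\omega$ otherwise. Since $J(X)$ is the unique
solution of an arithmetic condition on $Z\oplus X$, both conclusions
follow.
\end{proof}

\section{Completely determined Borel codes}\label{sec:cd}

We recall the definitions of \cite{ADMSW} as they read in an
$\omega$-model $M$. A \emph{Borel code in $M$} is a labeled tree
$T\in M$ with no path in $M$. A real has at most one evaluation map in
$M$ for such a code. Indeed, two maps which disagree at a node also
disagree at one of its children, so together with $T$ they compute a
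path.

\begin{definition}
A Borel code $T$ in $M$ is \emph{completely determined in $M$} if each
$X\in M$ has an evaluation map in $T$ which belongs to $M$. We then
write $|T|^M$ for the set of $X\in M$ whose map has value $1$.

A \emph{Baire approximation} to $T$ in $M$ is a triple
$(U,V,(D_k))\in M$, where $U,V$ are disjoint open sets with dense union
and each $D_k$ is dense open, such that for all
$X\in M\cap\bigcap_kD_k$,
\[
X\in U\implies X\in|T|^M
\qquad\text{and}\qquad
X\in V\implies X\notin|T|^M.
\]
Thus $M\models\DPB$ when every completely determined code in $M$ has a
Baire approximation in $M$.
\end{definition}

If $T$ is a true Borel code which is completely determined in $M$, then
$|T|^M=|T|\cap M$. The principle $\LwCA$ concerns sequences of
completely determined codes whose leaves are all labeled $\emptyset$ or
$2^\omega$. It says that the set of indices of the codes with value $1$
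exists.

Call a completely determined code $T$ \emph{empty in $M$} if
$|T|^M=\emptyset$. Call it \emph{comeager in $M$} if
$M\cap\bigcap_kE_k\subseteq|T|^M$ for some sequence $(E_k)\in M$ of
dense open sets. The next lemma is our only way of applying $\DPB$. The
device of placing codes on disjoint cylinders comes from the proof in
\cite{ADMSW} that $\DPB$ implies $\LwCA$.

\begin{lemma}\label{lem:decide}
Let $M\models\DPB$, and let $(T^n)\in M$ be a sequence of completely
determined codes in $M$, each either empty or comeager in $M$. Then
$\{n:T^n\text{ is comeager in }M\}\in M$.
\end{lemma}

\begin{proof}
Let $T$ have a $\cup$ at the root, and let its $n$th level-one subtree
be $T^n$ with each leaf label $C$ replaced by
$\{0^n1\concat X:X\in C\}$. This is a Borel code in $M$. To evaluate it
at $0^n1\concat X$, use the evaluation map for $X$ in $T^n$ on the $n$th
subtree, copy its value to the root, and put $0$ everywhere else. At
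$0^\omega$, use the zero map. So $T$ is completely determined in $M$,
and for $X\in M$,
\[
0^n1\concat X\in|T|^M\iff X\in|T^n|^M.
\]

Let $(U,V,(D_k))\in M$ be a Baire approximation to $T$. If $T^n$ is
empty in $M$, then $U$ misses $[0^n1]$. Otherwise the Baire category
theorem would give a point of $M$ in $U\cap[0^n1]\cap\bigcap_kD_k$, and
this point would be in $|T|^M$. If $T^n$ is comeager in $M$, as
witnessed by $(E_k)$, then $V$ misses $[0^n1]$. Otherwise we would get
a point $0^n1\concat X\in M\cap V\cap\bigcap_kD_k$ with
$X\in\bigcap_kE_k$, and this point would be both in and out of $|T|^M$.
Since $U\cup V$ is dense, we can decide which case holds by searching
$U$ and $V$ for a string compatible with $0^n1$.
\end{proof}

\begin{proposition}\label{prop:closed}
If $M\models\DPB$ and $Z\in M$, then $\HYP(Z)\subseteq M$.
\end{proposition}

\begin{proof}
We first show by induction on rank that every true Borel code $T\in M$
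is completely determined in $M$. Given $X\in M$, form $R$ from $T$ by
changing each leaf label to $2^\omega$ if it contains $X$, and to
$\emptyset$ otherwise. For $\sigma\neq\lambda$, the code $R_\sigma$ has
smaller rank than $T$, so it is completely determined in $M$. It codes
$2^\omega$ if $X\in|T_\sigma|$ and $\emptyset$ otherwise. By Lemma
\ref{lem:decide}, $\{\sigma\in T:\sigma\ne\lambda,\ X\in|T_\sigma|\}$ is
in $M$. Adding the correct value at the root gives the evaluation map
for $X$.

Now let $Y\in\HYP(Z)$. By (H2), there is a $Z$-computable sequence of
true Borel codes whose $n$th term codes $2^\omega$ if $n\in Y$ and
$\emptyset$ otherwise. Lemma \ref{lem:decide} gives $Y\in M$.
\end{proof}

\section{$\DPB$ is weaker than $\ATR$}\label{sec:atr}

Let $Z_0=\emptyset$. Given $Z_n$, choose a $\Sigma^1_1(Z_n)$-generic
$G_n$ and put $Z_{n+1}=Z_n\oplus G_n$. Throughout this section,
\[
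M=\bigcup_n\HYP(Z_n).
\]
This is an $\omega$-model closed under hyperarithmetic reduction. The
following lemma is a form of the basis theorem for category of Thomason
\cite{Thomason} and Hinman \cite{Hinman}. Similar reasoning is used in
\cite{ADMSW}.

\begin{lemma}\label{lem:abs}
Let $\theta$ be arithmetic with parameters in $\HYP(Z_n)$. If some
$Y\in M$ satisfies $\theta(Y)$, then some $Y\in\HYP(Z_n)$ does.
\end{lemma}

\begin{proof}
It is enough to pass from a witness $Y\in\HYP(Z_{m+1})$ to a witness in
$\HYP(Z_m)$, for $m\ge n$. Write $Y=F(G_m)$ as in Proposition
\ref{prop:names}. The set $\{X:\theta(F(X))\}$ is $\Delta^1_1(Z_m)$ and
contains $G_m$. By Corollary \ref{cor:bp}(1), it has a member
$X\in\HYP(Z_m)$. Then $F(X)\in\HYP(Z_m)$ is a witness.
\end{proof}

\begin{proposition}\label{prop:noatr}
$M\not\models\ATR$.
\end{proposition}

\begin{proof}
Each instance of arithmetic transfinite recursion has the form
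$\forall X\exists Y\,\theta(X,Y)$ with $\theta$ arithmetic. Here $X$
codes a linear order and parameters, and $Y$ is either a descending
sequence or the required hierarchy. By Lemma \ref{lem:abs} with $n=0$,
an instance which holds in $M$ also holds in $\HYP$. Now apply (H5).
\end{proof}

The next theorem completes the proof of Theorem \ref{thm:atr}.

\begin{theorem}\label{thm:model}
$M\models\DPB$.
\end{theorem}

\begin{proof}
Let $T$ be completely determined in $M$. Choose $n$ with
$T\in\HYP(Z_n)$, and write $Z=Z_n$ and $G=G_n$. For each
$p\in2^{<\omega}$, the real $p\concat G$ has an evaluation map in $T$
which belongs to $M$. By Lemma \ref{lem:abs}, it has one in
$\HYP(Z_{n+1})=\HYP(Z\oplus G)$. By (H3), a sequence $(f_p)$ of such
maps belongs to $\HYP(Z\oplus G)$. Write this sequence as $F(G)$ using
Proposition \ref{prop:names}, and let $F_p(X)$ denote the $p$th
component of $F(X)$. For $i=0,1$, define
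\[
A_i=\bigcup_p\ \{p\concat X: F_p(X)\text{ is an evaluation map for }
p\concat X\text{ in }T\text{ with value }i\}.
\]
These sets are $\Delta^1_1(Z)$. If $X\in M$, then
$F_p(X)\in\HYP(Z\oplus X)\subseteq M$. Therefore
\[
A_1\cap M\subseteq|T|^M
\qquad\text{and}\qquad
A_0\cap|T|^M=\emptyset.
\]

The set $A_0\cup A_1$ contains every $p\concat G$. By Corollary
\ref{cor:bp}(2), it contains $\bigcap_kE_k$ for some sequence
$(E_k)\in\HYP(Z)$ of dense open sets. Apply Proposition \ref{prop:bp} to
$A_1$ to obtain $U$ and $(D_k)$ in $\HYP(Z)$. Suppose that $Y\in M$ lies
in every $D_k\cap E_k$. If $Y\in U$, then $Y\in A_1$, so $Y\in|T|^M$. If
$Y\in U^\perp$, then $Y\notin A_1$, so $Y\in A_0$ and $Y\notin|T|^M$.
Thus $(U,U^\perp,(D_k\cap E_k))$ is a Baire approximation to $T$ in $M$.
\end{proof}

\section{$\DPB$ implies its $\omega$-models meet comeager $\Sigma^1_1$
sets}\label{sec:gen}

Consider the following game on a tree $S$ and a subtree $S^X$ depending
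on a real $X$. The first player starts at a node $r$ of $S$, and the
second starts at the root of $S^X$. They take turns moving to a child of
their current node, each in their own tree, and a player who cannot move
loses. We will write down a Borel code for the set of $X$ at which the
second player wins. The code may be ill-founded, but it can be evaluated
by recursion on $S^X$ whenever $S^X$ is well-founded.

\begin{theorem}\label{thm:game}
Let $M$ be an $\omega$-model of $\DPB$, let $Z\in M$, and let
$Q\subseteq2^\omega$ be comeager and $\Sigma^1_1(Z)$. Then
$Q\cap M\ne\emptyset$.
\end{theorem}

\begin{proof}
By the normal form theorem, there is a $Z$-computable tree $S$ of pairs
$(p,\tau)$ with $|p|=|\tau|$ such that
\[
X\in Q\iff(\exists h\in\omega^\omega)(\forall n)\ (X\uhr n,h\uhr n)\in S.
\]
We write $\lambda$ for the root of $S$. For $s=(p,\tau)\in S$, write
$[s]$ for $[p]$. Let $S^X$ be the subtree $\{s\in S:X\in[s]\}$, so that
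$X\in Q$ if and only if $S^X$ has a path. Since $Q$ is nonempty, $S$ has
a path.

Suppose for a contradiction that $Q\cap M=\emptyset$. Then
\begin{enumerate}[(a)]
\item $S$ has no path in $M$, since a path computes a member of $Q$;
\item for every $X\in M$, the tree $S^X$ is truly well-founded.
\end{enumerate}

Below, $r'$ and $s'$ range over the children in $S$ of $r$ and $s$
respectively. For $r,s\in S$, let $C(r,s)$ be the labeled tree obtained
by unfolding the expression
\[
C(r,s)=[s]\cap\bigcap_{r'}\Big(\emptyset\cup\bigcup_{s'}C(r',s')\Big).
\]
Explicitly, put $r_0=r$ and $s_0=s$. The interior nodes of $C(r,s)$ are
the finite alternating sequences $\langle r_1,s_1,r_2,s_2,\dots\rangle$
in which each $r_{i+1}$ is a child of $r_i$ and each $s_{i+1}$ is a
child of $s_i$. A sequence of length $2k$ is a $\cap$ node, and has one
additional child, a leaf labeled $[s_k]$. A sequence of length $2k+1$ is
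a $\cup$ node, and has one additional child, a leaf labeled $\emptyset$.

These trees are uniformly $Z$-computable. A path through $C(r,s)$
computes a path through $S$ containing $r$. So by (a), each
$T^r=C(r,\lambda)$ is a Borel code in $M$.

\medskip\noindent
\emph{Claim 1. Each $T^r$ is completely determined in $M$.}

Fix $X\in M$. There is exactly one set $W_X\subseteq S\times S$ such
that for all $t,s\in S$,
\begin{equation}\label{eq:W}
(t,s)\in W_X\iff s\in S^X\text{ and }
\forall t'\,\exists s'\ (t',s')\in W_X,
\end{equation}
where $t'$ ranges over the children of $t$. Indeed, \eqref{eq:W}
excludes all pairs with $s\notin S^X$, and it decides the remaining
pairs by recursion on $S^X$, which is well-founded by (b). By (H1) and
Proposition \ref{prop:closed}, $W_X\in\HYP(Z\oplus X)\subseteq M$.

Give a $\cap$ node of length $2k$ in $T^r$ the value $1$ exactly when
$(r_k,s_k)\in W_X$. Give a $\cup$ node of length $2k+1$ the value $1$
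exactly when $(r_{k+1},s')\in W_X$ for some child $s'$ of $s_k$.
Evaluate the leaves according to $X$. By \eqref{eq:W}, this is an
evaluation map. It is arithmetic in $W_X\oplus Z\oplus X$, so it is in
$M$. This proves the claim, and shows that $X\in|T^r|^M$ if and only if
$(r,\lambda)\in W_X$.

\medskip\noindent
\emph{Claim 2. If $r$ is on a path through $S$, then $T^r$ is empty in
$M$.}

Let $r=r_0,r_1,\dots$ be successive nodes of such a path. Suppose that
$X\in M$ and $(r,\lambda)\in W_X$. Applying \eqref{eq:W} repeatedly, we
find successive nodes $\lambda=s_0,s_1,\dots$ with $(r_i,s_i)\in W_X$
for all $i$. They form a path through $S^X$, contrary to (b). Neither
path needs to be in $M$ for this argument.

\medskip\noindent
\emph{Claim 3. If $r$ is on no path through $S$, then $T^r$ is comeager
in $M$.}

In this case $S$ is well-founded above $r$, and $C(t,s)$ is a true Borel
code whenever $t$ extends $r$. Let $X\in Q$, and let
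$\lambda=s_0,s_1,\dots$ be a path through $S^X$. We show by induction on
the nodes $t$ extending $r$ that $X\in|C(t,s_i)|$ for all $i$. We have
$X\in[s_i]$, and for each child $t'$ of $t$ the induction hypothesis
gives $X\in|C(t',s_{i+1})|$. So $X\in|C(t,s_i)|$, as required.

Thus the $\Delta^1_1(Z)$ set $|T^r|$ contains $Q$. It is therefore
comeager, and its $\Delta^1_1(Z)$-generic members are dense. By
Corollary \ref{cor:bp}(2), it contains the intersection of a sequence of
dense open sets belonging to $\HYP(Z)\subseteq M$. Since
$|T^r|^M=|T^r|\cap M$, the claim follows.

\medskip
By the three claims and Lemma \ref{lem:decide}, the set of $r\in S$
which are on a path through $S$ belongs to $M$. This set is a nonempty
subtree of $S$ without leaves, so it computes a path through $S$. That
contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Closure under hyperarithmetic reduction is Proposition
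\ref{prop:closed}. The set of $\Delta^1_1(Z)$-generics is comeager, and
it is $\Sigma^1_1(Z)$ by (H4). Apply Theorem \ref{thm:game}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Given a sequence of completely determined codes in $\HYP$, (H3) provides
a sequence of evaluation maps at $0^\omega$, from which we can read off
their values. So $\HYP\models\LwCA$. No $X\in\HYP$ is
$\Delta^1_1$-generic, since $X$ misses the dense open set
$2^\omega\setminus\{X\}$. By Theorem \ref{thm:gen},
$\HYP\not\models\DPB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meet}]
The first statement is Theorem \ref{thm:game}. For the second, it
suffices to check that the comeager set of $\Sigma^1_1(Z)$-generics is
$\Sigma^1_1(Z)$. The equation $\omega_1^{Z\oplus X}=\omega_1^Z$ says
that every $(Z\oplus X)$-computable linear order either has a descending
sequence or is isomorphic to a $Z$-computable one. This is a
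$\Sigma^1_1(Z)$ property of $X$, and so is $\Delta^1_1(Z)$-genericity.
Now apply the theorem of Greenberg and Monin.
\end{proof}

In hindsight, the $\Sigma^1_1(Z)$-generic can also be recovered from the
statement of Theorem \ref{thm:gen}. If a $\Delta^1_1(Z)$-generic
$G\in M$ is not $\Sigma^1_1(Z)$-generic, then
$\omega_1^{Z\oplus G}>\omega_1^Z$. By a theorem of Spector, the
hyperjump of $Z$ is then in $\HYP(Z\oplus G)\subseteq M$, and it computes
a member of every nonempty $\Sigma^1_1(Z)$ set (see \cite{sacks}). The
gain in Theorem \ref{thm:game} thus lies mainly in its proof.

\section{Questions}\label{sec:questions}

The proof of Theorem \ref{thm:model} uses only that ``$f$ is an
evaluation map for $X$ in $T$ with value $i$'' is arithmetic. It
therefore applies equally to the \emph{determined} codes proposed in
\cite{ADMSW} and studied in \cite{TWW}, where a winning strategy takes
the place of an evaluation map. So the property of Baire for determined
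codes also holds in the model of Section \ref{sec:atr}.

The arguments of Sections \ref{sec:cd} and \ref{sec:gen} refer to true
well-foundedness, and so are specific to $\omega$-models. The problem of
formalizing the existence of $\Delta^1_1$-generics in second-order
arithmetic was raised in \cite{ADMSW}. The codes $C(r,s)$ can be formed
in $\RCA$, which suggests the following.

\begin{question}
Is there a formal version of Theorem \ref{thm:game} which can be proved
in $\RCA+\DPB$ using the same codes?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADMSW}
E.~P. Astor, D.~Dzhafarov, A.~Montalb\'an, R.~Solomon and L.~B. Westrick,
\emph{The determined property of Baire in reverse math},
J. Symb. Log. \textbf{85} (2020), 166--198. arXiv:1809.03940.

\bibitem{DFSW}
D.~Dzhafarov, S.~Flood, R.~Solomon and L.~B. Westrick,
\emph{Effectiveness for the dual Ramsey theorem}, arXiv:1710.00070.

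\bibitem{GM}
N.~Greenberg and B.~Monin,
\emph{Higher randomness and genericity},
Forum Math. Sigma \textbf{5} (2017).

\bibitem{Hinman}
P.~G. Hinman,
\emph{Some applications of forcing to hierarchy problems in arithmetic},
Z. Math. Logik Grundlagen Math. \textbf{15} (1969), 341--352.

\bibitem{MoschovakisEIAS}
Y.~N. Moschovakis,
\emph{Elementary induction on abstract structures},
North-Holland, 1974.

\bibitem{MoschovakisDST}
Y.~N. Moschovakis,
\emph{Descriptive set theory}, second edition,
American Mathematical Society, 2009.

\bibitem{sacks}
G.~E. Sacks,
\emph{Higher recursion theory}, Springer, 1990.

\bibitem{sosa}
S.~G. Simpson,
\emph{Subsystems of second order arithmetic}, second edition,
Cambridge University Press, 2009.

\bibitem{Thomason}
S.~K. Thomason,
\emph{The forcing method and the upper semilattice of hyperdegrees},
Trans. Amer. Math. Soc. \textbf{129} (1967), 38--57.

\bibitem{TWW}
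H.~Towsner, R.~Weisshaar and L.~Westrick,
\emph{Borel combinatorics fail in HYP}, arXiv:2106.13330.

\bibitem{Westrick}
L.~Westrick,
\emph{Completely determined Borel sets and measurability},
arXiv:2001.01881.

\end{thebibliography}

\end{document}
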